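\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,bbm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\bm{\mathrm{id}}}
\newcommand{\DT}{\mathcal{D}^{\mathrm{IBC}}_{\mathrm{TINA}}}
\newcommand{\DI}{\mathcal{D}^{\mathrm{IBC}}}
\newcommand{\CI}{\mathcal{C}^{\mathrm{IBC}}}

\begin{document}
\title{A Short Proof of the Optimality of Treating Inter-Cell Interference as Noise in Downlink Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Joudeh, Yi, Clerckx and Caire on treating inter-cell interference as noise (multi-cell TIN) in the Gaussian interfering broadcast channel (IBC). The theorem expresses the generalized degrees-of-freedom (GDoF) region achieved by multi-cell TIN as a union of polyhedra, shows that the union is a single polyhedron in a convex-TIN regime, and shows that this polyhedron is the whole GDoF region in a smaller TIN regime. Our proof is built on one number per cell, the power back-off of its base station. For achievability, the back-offs solve a shortest-path problem on the cells, so the uplink channel is not needed. For the converse, we define a back-off for an arbitrary code, and prove by induction on the users of a cell that the code obeys the same two-cell inequalities as the TIN scheme. No noisy genie signals, partition of the users or covariance calculations are involved. The resulting capacity outer bound exceeds the scaled GDoF bound by one bit per participating user.
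\end{abstract}

\section{Introduction}
Power control with interference treated as noise (TIN) is among the simplest ways to operate a wireless network, and under weak interference it is close to optimal. Extending the two-user analysis of Etkin, Tse and Wang \cite{Etkin}, Geng et al.\ \cite{Geng} found a regime in which TIN achieves the generalized degrees-of-freedom (GDoF) region of the $K$-user interference channel (IC). Yi and Caire \cite{YiCaire} found a larger convex-TIN (CTIN) regime, in which the TIN achievable (TINA) region is a polyhedron. Joudeh and Clerckx \cite{Uplink} carried both results to uplink cellular networks, modeled by the interfering multiple access channel (IMAC).

Our subject is the downlink counterpart, due to Joudeh, Yi, Clerckx and Caire \cite[Th.~2]{Downlink}, which concerns the interfering broadcast channel (IBC). Its proof has three stages. The first is the characterization of the IMAC TINA region in \cite{Uplink}, where one power variable per user is eliminated and the redundant circuits of a potential graph are then removed. The second is a power allocation duality that transfers this characterization to the IBC. The third is a genie-aided outer bound, which splits the users of each cell into two classes, establishes an order within one class, and chooses the genie signals accordingly. Shorter converses are known under stronger hypotheses: \cite{ISIT} treats two users per cell in a smaller regime, and \cite{Finite} applies aligned images bounds when the transmitters know the channel only to finite precision. Neither gives the full theorem, and both rely on the first two stages for achievability.

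In this paper we prove the full theorem directly, using only Gaussian superposition coding, Fano's inequality and basic properties of entropy. The argument has three parts.
\begin{enumerate}
\item \emph{TINA region:} A cell affects the other cells only through the back-off $\rho_k$ of its strongest codeword from full power. Given the back-offs, the codewords of a cell can be stacked without gaps. This leaves difference constraints on $K$ unknowns, whose cycles are precisely the inequalities of the theorem.
\item \emph{CTIN regime:} The CTIN conditions are a monotonicity property and a triangle inequality. The first allows us to change the decoding order, and the second to delete an idle cell from a cycle.
\item \emph{TIN regime:} We define the back-off of an arbitrary code from the information its signal delivers at one fixed SNR. A single two-sided estimate separates the desired signal from the interference. With it, an induction on consecutive users bounds the sum-rate of a cell in terms of two back-offs, and these cancel around every cycle.
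\end{enumerate}

Several ingredients are borrowed. Potentials were brought to TIN problems in \cite{Geng} (see \cite[Th.~8.2]{Schrijver}). Stacked power allocations, with the top layers computed from a network having one user per cell, appear in the work of Yi and Sun \cite{YiSun}; see also \cite{Compound}. The lower estimate in Lemma~\ref{lem:split} adapts the proof of \cite[Lem.~2]{Downlink}, and attenuating a weaker user's signal until the interference levels match is the idea behind \cite[Lem.~3]{Downlink}. The information term in our back-off is the disturbance rate of Bandemer and El Gamal \cite{Bandemer}, and its cancellation plays the role of the cancellation of genie entropies in \cite{Etkin,Geng}. The simplification comes from using one back-off per cell throughout, independently of the cycle and of the participating users.

Sections~\ref{sec:model} and~\ref{sec:tin} set up the model and the scheme. Section~\ref{sec:main} states the theorem and proves its first two parts, and Section~\ref{sec:outer} proves the third. Section~\ref{sec:conclusion} concludes. The appendix recovers the uplink-downlink duality of TINA regions as a by-product.

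\subsection{Notation}
We write $\langle z\rangle=\{1,\ldots,z\}$ and $(a)^+=\max\{0,a\}$, and $\mathbbm{1}(\cdot)$ is the indicator function. Logarithms are to base $2$. An empty sum is $0$ and an empty maximum is $-\infty$.

\section{System Model}
\label{sec:model}
There are $K$ cells. In cell $k$, base station BS-$k$ serves $L_k$ users, and $\cK=\{(l,k):l\in\langle L_k\rangle,\,k\in\langle K\rangle\}$ is the set of all users. Over a block of $n$ channel uses, user $(l,k)$ receives
\begin{equation}
Y_k^{[l]}=\sum_{j=1}^K c_{kj}^{[l]}X_j+Z_k^{[l]}\in\mathbb{C}^n,
\qquad |c_{kj}^{[l]}|^2=P^{\alpha_{kj}^{[l]}}.
\end{equation}
Here $P>1$, the strength levels $\alpha_{kj}^{[l]}$ are non-negative, and the phases are arbitrary and known to all nodes. The noise is $\mathcal{N}_{\mathbb{C}}(0,I_n)$, and the inputs satisfy $\mathbb{E}\|X_j\|^2\le n$. Users are numbered so that
\begin{equation}
\label{eq:snr}
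\alpha_{kk}^{[1]}\le\cdots\le\alpha_{kk}^{[L_k]}.
\end{equation}
User $(l,k)$ wants a message $W_k^{[l]}$ of rate $R_k^{[l]}$. The messages are independent and uniform, and $X_k$ is a function of the messages of cell $k$. The capacity region is denoted by $\CI(P)$. The GDoF region $\DI$ consists of all limits $\mathbf{d}=\lim_{P\to\infty}\mathbf{R}(P)/\log P$ with $\mathbf{R}(P)\in\CI(P)$.

\section{Treating Inter-Cell Interference as Noise}
\label{sec:tin}
\subsection{Multi-Cell TIN in the IBC}
A strategy consists of an exponent $r_k^{[l]}\le0$ for each user and a decoding order $\pi_k$ for each cell. BS-$k$ sends a sum of Gaussian codewords with powers $P^{r_k^{[l]}}/L_k$. User $\pi_k(l)$ successively decodes the codewords of users $\pi_k(1),\ldots,\pi_k(l)$, treating everything else as noise. The strategy supports the tuples $\mathbf{d}\ge\mathbf{0}$ that satisfy, for all $(l,k)\in\cK$,
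\begin{multline}
\label{eq:tina}
d_k^{[\pi_k(l)]}\le\Big(\min_{t\ge l}\Big\{\alpha_{kk}^{[\pi_k(t)]}+r_k^{[\pi_k(l)]}\\
-\max\big\{0,\ \alpha_{kk}^{[\pi_k(t)]}+\max_{s>l}r_k^{[\pi_k(s)]},\ \max_{(s,j):j\ne k}\{\alpha_{kj}^{[\pi_k(t)]}+r_j^{[s]}\}\big\}\Big\}\Big)^+ .
\end{multline}
The TINA region $\DT$ is the set of tuples supported by some strategy, without time-sharing. At each decoding step, noise and interference have total power at most $(K+1)P^{x}$, where $x$ is the maximum being subtracted in \eqref{eq:tina}. Superposition coding \cite{ElGamal} therefore achieves the rates
\begin{equation}
\label{eq:rates}
\big(d_k^{[l]}\log P-\log((K+1)L_k)\big)^+ ,
\end{equation}
and so $\DT\subseteq\DI$.

\subsection{Definitions}
The regions and regimes below are those of \cite{Uplink,Downlink}. To write them compactly, put
\begin{equation}
\sigma_{kj}^{[l]}\triangleq\alpha_{kk}^{[l]}-\alpha_{kj}^{[l]}\mathbbm{1}(j\ne k).
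\end{equation}
A \emph{cycle} is a sequence $(k_1,\ldots,k_m)$ of $m\ge1$ distinct cells, with $k_{m+1}=k_1$. For a \emph{subnetwork} $\cS\subseteq\cK$, let $\cS_k=\{l:(l,k)\in\cS\}$ and $\cM=\{k:\cS_k\ne\emptyset\}$. An order $\bm{\pi}\in\Pi(\cS)$ consists of bijections $\pi_k:\langle|\cS_k|\rangle\to\cS_k$ for $k\in\cM$. The identity order on $\cK$ is $\id$. Given $\bm{\pi}$ and $\mathbf{d}$, we write
\begin{equation}
D_k(l)\triangleq\sum_{s=1}^{l}d_k^{[\pi_k(s)]}.
\end{equation}

\begin{definition}
\textbf{(Polyhedral-TIN Region).}
$\cP(\bm{\pi},\cS)$ is the set of tuples $\mathbf{d}\ge\mathbf{0}$ that vanish outside $\cS$ and satisfy
\begin{equation}
\label{eq:poly}
\sum_{i=1}^m D_{k_i}(l_i)\le\sum_{i=1}^m\sigma_{k_ik_{i+1}}^{[\pi_{k_i}(l_i)]}
\end{equation}
for every cycle $(k_1,\ldots,k_m)$ in $\cM$ and all $l_i\in\langle|\cS_{k_i}|\rangle$.
\end{definition}
The cycles with $m=1$ give the single-cell bounds of \cite{Downlink}. The longer cycles give its multi-cell bounds, which are listed there in the reverse direction.

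In the next two definitions, the conditions are imposed for all cells $i,j,k$ with $k\notin\{i,j\}$, all $l'<l$ in $\langle L_k\rangle$, and all $s\in\langle L_i\rangle$.
\begin{definition}
\textbf{(CTIN Regime).}
\begin{align}
\label{eq:C1}
\alpha_{kk}^{[l]}-\alpha_{kj}^{[l]}&\ge\alpha_{kk}^{[l']}-\alpha_{kj}^{[l']},\\
\label{eq:C2}
\alpha_{kk}^{[1]}-\alpha_{kj}^{[1]}&\ge\alpha_{ik}^{[s]}-\alpha_{ij}^{[s]}\mathbbm{1}(i\ne j).
\end{align}
\end{definition}
\begin{definition}
\textbf{(TIN Regime).}
\begin{align}
\label{eq:T1}
\alpha_{kk}^{[l]}-\alpha_{kj}^{[l]}&\ge\alpha_{kk}^{[l']}
\quad\text{or}\quad
\alpha_{kk}^{[l]}-\alpha_{kj}^{[l]}\ge\alpha_{kk}^{[l']}-\big(\alpha_{kj}^{[l']}-\alpha_{kj}^{[l]}\big),\\
\label{eq:T2}
\alpha_{kk}^{[1]}-\alpha_{kj}^{[1]}&\ge\alpha_{ik}^{[s]}.
\end{align}
\end{definition}
Since strength levels are non-negative, \eqref{eq:T1} implies \eqref{eq:C1} and \eqref{eq:T2} implies \eqref{eq:C2}.

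\section{Main Results}
\label{sec:main}
\begin{theorem}[{\cite[Th.~2]{Downlink}}]
\label{th:main}
The following statements hold for the IBC.
\begin{enumerate}
\item For all strength levels, $\DT=\bigcup_{\cS\subseteq\cK}\bigcup_{\bm{\pi}\in\Pi(\cS)}\cP(\bm{\pi},\cS)$.
\item In the CTIN regime, $\DT=\cP(\id,\cK)$.
\item In the TIN regime, $\DI=\DT=\cP(\id,\cK)$.
\end{enumerate}
\end{theorem}

\subsection{The TINA Region}
We first describe each polyhedral-TIN region with one variable per cell.

\begin{lemma}
\label{lem:potential}
Let $\bm{\pi}\in\Pi(\cS)$, and let $\mathbf{d}\ge\mathbf{0}$ vanish outside $\cS$. Then $\mathbf{d}\in\cP(\bm{\pi},\cS)$ if and only if there are numbers $\rho_k\ge0$, $k\in\cM$, such that for all $k\in\cM$ and $l\in\langle|\cS_k|\rangle$,
\begin{equation}
\label{eq:backoff}
\rho_k+D_k(l)\le\alpha_{kk}^{[\pi_k(l)]}-\Big(\max_{j\in\cM\setminus\{k\}}\big\{\alpha_{kj}^{[\pi_k(l)]}-\rho_j\big\}\Big)^+.
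\end{equation}
\end{lemma}
\begin{proof}
For $k,j\in\cM$, give the arc $k\to j$ the length $w_{kj}=\min_l\{\sigma_{kj}^{[\pi_k(l)]}-D_k(l)\}$. Then \eqref{eq:poly} says that no cycle, loops included, has negative length. On the other hand, \eqref{eq:backoff} says that
\[
\rho_k\le w_{kk}\qquad\text{and}\qquad\rho_k\le w_{kj}+\rho_j\quad(j\ne k).
\]
If such $\rho_k\ge0$ exist, the first inequality handles the loops, and summing the second handles every longer cycle.

Conversely, if no cycle is negative, then no closed walk is negative. Let $\rho_k$ be the infimum of
\[
w_{k_1k_2}+\cdots+w_{k_{m-1}k_m}+w_{k_mk_m}
\]
over all finite sequences in $\cM$ with $k_1=k$. As $w_{k_mk_m}\ge w_{k_mk_1}$, each such sum is at least the length of a closed walk, so $\rho_k\ge0$. Taking $m=1$ gives $\rho_k\le w_{kk}$, and restricting to $k_2=j$ gives $\rho_k\le w_{kj}+\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 1]
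For any strategy, define the \emph{back-off} of cell $k$ as $\rho_k=-\max_l r_k^{[l]}\ge0$, and put
\[
\nu_k^{[v]}=\alpha_{kk}^{[v]}-\Big(\max_{j\ne k}\big\{\alpha_{kj}^{[v]}-\rho_j\big\}\Big)^+.
\]
Condition \eqref{eq:tina} always holds for a user with zero GDoF. For a user $u$ of cell $k$ with $d_k^{[u]}>0$, it is equivalent to
\begin{align}
\label{eq:a}
r_k^{[v]}&\le r_k^{[u]}-d_k^{[u]}&&\text{for every $v$ after $u$ in the decoding order},\\
\label{eq:b}
d_k^{[u]}-r_k^{[u]}&\le\nu_k^{[v]}&&\text{for $v=u$ and every $v$ after $u$}.
\end{align}

Suppose that a strategy supports $\mathbf{d}$. Let $\cS$ be the set of users with positive GDoF, and let $\bm{\pi}$ be the order induced on $\cS$. Starting from $r_k^{[\pi_k(1)]}\le-\rho_k$, repeated use of \eqref{eq:a} gives $r_k^{[\pi_k(l)]}\le-\rho_k-D_k(l-1)$. Then \eqref{eq:b} with $u=v=\pi_k(l)$ gives $\rho_k+D_k(l)\le\nu_k^{[\pi_k(l)]}$. This implies \eqref{eq:backoff}, so $\mathbf{d}\in\cP(\bm{\pi},\cS)$.

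Conversely, let $\mathbf{d}\in\cP(\bm{\pi},\cS)$ and take the numbers $\rho_k$ from Lemma~\ref{lem:potential}. Let $A$ be the largest strength level in the network, so that $\rho_k\le A$ by \eqref{eq:backoff}. Give the users outside $\cS$ the exponent $-A$ and place them first in the decoding orders. Let the users of $\cS$ follow in the order $\bm{\pi}$, with
\[
r_k^{[\pi_k(l)]}=-\rho_k-D_k(l-1).
\]
Each cell $k\in\cM$ now has back-off $\rho_k$. The other cells have back-off $A$ and do not affect $\nu_k^{[v]}$, so the right side of \eqref{eq:backoff} equals $\nu_k^{[\pi_k(l)]}$. For $u=\pi_k(l)$ we have $d_k^{[u]}-r_k^{[u]}=\rho_k+D_k(l)$. Since $D_k$ is non-decreasing, \eqref{eq:a} holds, and \eqref{eq:b} follows from \eqref{eq:backoff}.
\end{proof}

\subsection{The CTIN Regime}
\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
By \eqref{eq:snr} and \eqref{eq:C1}, $\sigma_{kj}^{[l]}$ is non-decreasing in $l$ for all $k,j$. Together with \eqref{eq:C2}, this gives the triangle inequality
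\begin{equation}
\label{eq:triangle}
\sigma_{ij}^{[s]}\le\sigma_{ik}^{[s]}+\sigma_{kj}^{[l]}\qquad\text{for }k\notin\{i,j\}\text{ and all }s,l.
\end{equation}
By part 1, it suffices to show that every $\mathbf{d}\in\cP(\bm{\pi},\cS)$ lies in $\cP(\id,\cK)$, that is,
\begin{equation}
\label{eq:idpoly}
\sum_{i=1}^m\sum_{s=1}^{l_i}d_{k_i}^{[s]}\le\sum_{i=1}^m\sigma_{k_ik_{i+1}}^{[l_i]}
\end{equation}
for every cycle and all $l_i\in\langle L_{k_i}\rangle$. We use induction on $m$.

Suppose first that $\cS_{k_i}\cap\langle l_i\rangle$ is non-empty for every $i$, and let $\pi_{k_i}(t_i)$ be its last member in the order $\pi_{k_i}$. Then $\sum_{s\le l_i}d_{k_i}^{[s]}\le D_{k_i}(t_i)$ and $\pi_{k_i}(t_i)\le l_i$. Hence \eqref{eq:idpoly} follows from \eqref{eq:poly} at the positions $t_i$ and the monotonicity of $\sigma$.

Otherwise, some cell $k_i$ contributes zero to the left side of \eqref{eq:idpoly}. If $m=1$, there is nothing to prove. If $m\ge2$, delete $k_i$ from the cycle. The left side is unchanged, and by \eqref{eq:triangle} the right side does not increase. The induction hypothesis now applies.
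\end{proof}

\section{Outer Bound}
\label{sec:outer}
The following is \cite[Th.~3]{Downlink}, with its $O(1)$ terms made explicit.

\begin{theorem}
\label{th:outer}
In the TIN regime, every $\mathbf{R}\in\CI(P)$ satisfies
\begin{equation}
\label{eq:outer}
\sum_{i=1}^m\sum_{s=1}^{l_i}R_{k_i}^{[s]}\le\sum_{i=1}^m\big(\sigma_{k_ik_{i+1}}^{[l_i]}\log P+l_i\big)
\end{equation}
for every cycle $(k_1,\ldots,k_m)$ and all $l_i\in\langle L_{k_i}\rangle$.
\end{theorem}
Dividing by $\log P$ and letting $P\to\infty$ gives $\DI\subseteq\cP(\id,\cK)$. Since $\cP(\id,\cK)\subseteq\DT\subseteq\DI$, part 3 of Theorem~\ref{th:main} follows. It remains to prove Theorem~\ref{th:outer}.

\subsection{Auxiliary Lemmas}
All random vectors below take values in $\mathbb{C}^n$ and have finite second moments. The variable $W$ is discrete, and $Z\sim\mathcal{N}_{\mathbb{C}}(0,I_n)$ is independent of everything else. Define
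\begin{equation}
J(U|W)\triangleq\frac{I(U;U+Z|W)}{n\log P}=\frac{h(U+Z|W)-h(Z)}{n\log P},
\qquad\delta\triangleq\frac1{\log P},
\end{equation}
and write $J(U)$ when there is no conditioning. Rotating the phase of $U$ does not change $J$, and $J(U|W)\le J(U)$. If $\mathbb{E}\|U\|^2\le n$, then $h(U+Z)\le n\log(2\pi e)$, and so $J(U)\le\delta$.

The first lemma is a standard fact about scaling.
\begin{lemma}
\label{lem:scale}
For $\tau\ge0$, we have $J(P^{-\tau/2}U|W)\le J(U|W)\le J(P^{-\tau/2}U|W)+\tau$.
\end{lemma}
\begin{proof}
The output $P^{-\tau/2}U+Z$ can be simulated by adding independent Gaussian noise to $P^{-\tau/2}(U+Z)$. Data processing gives the first inequality. Adding independent noise cannot lower entropy, so $h(P^{-\tau/2}U+Z|W)\ge h(U+Z|W)-n\tau\log P$, which is the second.
\end{proof}

The second lemma separates a received signal into its desired and interfering parts.
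\begin{lemma}
\label{lem:split}
Let $X'$ be independent of $(X,W)$, with $\mathbb{E}\|X'\|^2\le n$. For real $x$, put $F(x)=J(P^{x/2}X|W)$ and $G(x)=J(P^{x/2}X')$. If $V=cX+c'X'$ with $|c|^2=P^a$, $|c'|^2=P^b$ and $b\ge0$, then for every $\tau\ge0$,
\begin{equation}
\label{eq:split}
F(a-b)+G(b)-\delta\ \le\ J(V|W)\ \le\ F(a-\tau)+G(b-\tau)+\tau.
\end{equation}
\end{lemma}
\begin{proof}
For $p,q\in\mathbb{C}$, independence gives
\begin{equation}
\label{eq:identity}
J(pX+qX'|W)-J(qX')=\frac{I(X;pX+qX'+Z|W)}{n\log P}.
\end{equation}
By data processing, the right side is at most $J(pX|W)$. Taking $(p,q)=P^{-\tau/2}(c,c')$ yields $J(P^{-\tau/2}V|W)\le F(a-\tau)+G(b-\tau)$. Lemma~\ref{lem:scale} then gives the upper estimate.

Since $|c'|\ge1$, the output $(c/c')X+X'+Z$ can be simulated by adding independent Gaussian noise to $(V+Z)/c'$. Applying data processing to \eqref{eq:identity}, we get
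\[
J(V|W)-G(b)\ \ge\ J\big((c/c')X+X'\,\big|\,W\big)-J(X')\ \ge\ F(a-b)-\delta.
\]
The last step holds because adding $X'$ cannot lower entropy, and $J(X')\le\delta$.
\end{proof}

\subsection{Proof of Outer Bound}
Fix any code of length $n$, and put
\[
T_k(l)\triangleq\frac1{n\log P}\sum_{s=1}^lI\big(W_k^{[s]};Y_k^{[s]}\big).
\]
For $K\ge2$, let $\beta_k=\max_{(s,i):i\ne k}\alpha_{ik}^{[s]}$ be the strength of the strongest interfering link leaving BS-$k$. We define the \emph{back-off of the code} in cell $k$ as
\begin{equation}
\hat\rho_k\triangleq\beta_k-J\big(P^{\beta_k/2}X_k\big).
\end{equation}
The name is suggested by i.i.d.\ Gaussian inputs of power $P^{-\rho}$, for which $\hat\rho_k$ is within $\delta$ of $\min\{\rho,\beta_k\}$. We will show that for all $(l,k)\in\cK$ and $j\ne k$,
\begin{align}
\label{eq:single}
T_k(l)&\le\alpha_{kk}^{[l]}+\delta,\\
\label{eq:pair}
T_k(l)&\le\sigma_{kj}^{[l]}-\hat\rho_k+\hat\rho_j+l\delta.
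\end{align}
These imply the theorem. For $m=1$ use \eqref{eq:single}, and for $m\ge2$ sum \eqref{eq:pair} around the cycle, so that the back-offs cancel. The resulting bound does not depend on the code, and Fano's inequality turns it into \eqref{eq:outer}.

Fix $k$ and drop it from $T_k$. Write
\[
a_l=\alpha_{kk}^{[l]},\qquad W_{>l}=\big(W_k^{[l+1]},\ldots,W_k^{[L_k]}\big),\qquad F_l(x)=J\big(P^{x/2}X_k\,\big|\,W_{>l}\big).
\]
Each $F_l$ is non-decreasing by Lemma~\ref{lem:scale}, and $F_0=0$ because $W_{>0}$ determines $X_k$.

\paragraph{Step 1: Without interference.}
The message $W_k^{[l]}$ is independent of $W_{>l}$ and of the inputs of the other cells. Conditioning on these can only increase $I(W_k^{[l]};Y_k^{[l]})$, so
\[
T(l)-T(l-1)\le F_l(a_l)-F_{l-1}(a_l).
\]
For $l\ge2$ we have $F_{l-1}(a_l)\ge F_{l-1}(a_{l-1})$ by \eqref{eq:snr}. The bounds therefore telescope to
\begin{equation}
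\label{eq:clean}
T(l)\le F_l(a_l).
\end{equation}
Lemma~\ref{lem:scale} gives $F_l(a_l)\le F_l(0)+a_l\le a_l+\delta$, which proves \eqref{eq:single}.

\paragraph{Step 2: With one interferer.}
Fix $j\ne k$, and write
\[
b_l=\alpha_{kj}^{[l]},\qquad V_l=c_{kk}^{[l]}X_k+c_{kj}^{[l]}X_j,\qquad G(x)=J\big(P^{x/2}X_j\big).
\]
Conditioning as in Step 1, but not on $X_j$, gives
\begin{equation}
\label{eq:increment}
T(l)-T(l-1)\le J(V_l|W_{>l})-J(V_l|W_{>l-1}).
\end{equation}
Since $b_l\le\beta_j$, Lemma~\ref{lem:scale} gives
\begin{equation}
\label{eq:G}
G(b_l)\ge G(\beta_j)-(\beta_j-b_l)=b_l-\hat\rho_j.
\end{equation}
We prove by induction on $l$ that
\begin{equation}
\label{eq:claim}
T(l)\le J(V_l|W_{>l})-b_l+\hat\rho_j+(l-1)\delta.
\end{equation}
For $l=1$, this follows from \eqref{eq:increment} and \eqref{eq:G}, because $J(V_1|W_{>0})=G(b_1)$. For $l\ge2$, we first show that
\begin{equation}
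\label{eq:bridge}
T(l-1)\le F_{l-1}(a_l-b_l)+G(b_l)-b_l+\hat\rho_j+(l-2)\delta,
\end{equation}
using the two alternatives of \eqref{eq:T1} with $l'=l-1$.
\begin{itemize}
\item If $a_l-b_l\ge a_{l-1}$, then \eqref{eq:clean} gives $T(l-1)\le F_{l-1}(a_l-b_l)$. The remaining terms of \eqref{eq:bridge} have a non-negative sum by \eqref{eq:G}.
\item Otherwise $a_{l-1}-\tau\le a_l-b_l<a_{l-1}$, where $\tau=b_{l-1}-b_l$. In particular $\tau>0$, and the upper estimate in \eqref{eq:split} gives
\[
J(V_{l-1}|W_{>l-1})\le F_{l-1}(a_l-b_l)+G(b_l)+b_{l-1}-b_l.
\]
Substituting this into \eqref{eq:claim} for $l-1$ yields \eqref{eq:bridge}.
\end{itemize}
By the lower estimate in \eqref{eq:split}, we have $F_{l-1}(a_l-b_l)+G(b_l)\le J(V_l|W_{>l-1})+\delta$. Inserting this into \eqref{eq:bridge} and adding \eqref{eq:increment} proves \eqref{eq:claim}.

\paragraph{Step 3: The cell's own back-off.}
By \eqref{eq:C1} and \eqref{eq:T2}, we have $a_l-b_l\ge a_1-b_1\ge\beta_k$. Thus $\tau=a_l-\beta_k$ satisfies $\tau\ge b_l\ge0$, and the upper estimate in \eqref{eq:split} gives
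\[
J(V_l|W_{>l})\le F_l(\beta_k)+G(b_l-\tau)+a_l-\beta_k\le a_l-\hat\rho_k+\delta.
\]
Here we used $F_l(\beta_k)\le J(P^{\beta_k/2}X_k)=\beta_k-\hat\rho_k$ and $G(b_l-\tau)\le G(0)\le\delta$. Together with \eqref{eq:claim}, this is \eqref{eq:pair}, and Theorem~\ref{th:outer} is proved. \qed

\begin{remark}
The constant-gap form of the result follows at once. In the TIN regime, let $\mathbf{R}\in\CI(P)$ and set $d_k^{[l]}=(R_k^{[l]}-|\cK|)^+/\log P$. If the left side of \eqref{eq:idpoly} is positive, then that inequality follows from \eqref{eq:outer}, as $\sum_il_i\le|\cK|$. If it is zero, the inequality holds because every $\sigma_{kj}^{[l]}$ is non-negative in this regime. Hence $\mathbf{d}\in\cP(\id,\cK)$. By \eqref{eq:rates}, multi-cell TIN comes within $|\cK|+\log((K+1)L_k)$ bits of each rate $R_k^{[l]}$.
\hfill$\lozenge$
\end{remark}

\section{Conclusion}
\label{sec:conclusion}
We proved all three parts of the downlink multi-cell TIN theorem of \cite{Downlink}, for any number of cells and users, under the original hypotheses. The achievable region and the outer bound agree for a local reason. In a TIN strategy, the back-offs of two cells limit the GDoF of one of them through \eqref{eq:backoff}. In the TIN regime, every code obeys the same two-cell limit, up to one bit per user, through \eqref{eq:pair}. It would be interesting to find a similar back-off for arbitrary uplink codes, which could shorten the converse of \cite{Uplink} as well.

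\appendix
\section{Uplink-Downlink Duality}
The duality of TINA regions \cite[Cor.~1]{Downlink} was not used above, but it also follows from Lemma~\ref{lem:potential}. In the dual IMAC, user $(u,k)$ transmits with an exponent $\bar r_k^{[u]}\le0$ and reaches its own BS at level $y_k^{[u]}=\alpha_{kk}^{[u]}+\bar r_k^{[u]}$. The level of noise and inter-cell interference at BS-$k$ is
\[
\bar\rho_k=\Big(\max_{(u,j):j\ne k}\big\{\alpha_{jk}^{[u]}+\bar r_j^{[u]}\big\}\Big)^+.
\]
BS-$k$ decodes its users in the reverse of an order $\pi_k$. The strategy supports $\mathbf{d}\ge\mathbf{0}$ if every user with $d_k^{[u]}>0$ satisfies
\begin{equation}
\label{eq:uplink}
d_k^{[u]}\le y_k^{[u]}-\max\Big\{\bar\rho_k,\ \max_{v\text{ before }u\text{ in }\pi_k}y_k^{[v]}\Big\}.
\end{equation}
The tuples supported by some strategy form $\mathcal{D}^{\mathrm{IMAC}}_{\mathrm{TINA}}$.

\begin{corollary}
$\mathcal{D}^{\mathrm{IMAC}}_{\mathrm{TINA}}=\DT$.
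\end{corollary}
\begin{proof}
Let an uplink strategy support $\mathbf{d}$. Let $\cS$ be the set of users with positive GDoF, with the induced order $\bm{\pi}$. Iterating \eqref{eq:uplink} gives $\bar\rho_k+D_k(l)\le y_k^{[\pi_k(l)]}$. Moreover, $\bar r_k^{[u]}\le0$ and $\bar r_k^{[u]}\le\bar\rho_j-\alpha_{kj}^{[u]}$ for $j\ne k$. So \eqref{eq:backoff} holds with $\rho_k=\bar\rho_k$, and $\mathbf{d}\in\cP(\bm{\pi},\cS)$.

Conversely, given \eqref{eq:backoff}, choose the exponents on $\cS$ so that $y_k^{[\pi_k(l)]}=\rho_k+D_k(l)$. Give the other users the exponent $-A$, where $A$ is the largest strength level, so that they reach every BS at level at most $0$. By \eqref{eq:backoff}, all exponents are non-positive and $\bar\rho_k\le\rho_k$ for $k\in\cM$. Hence \eqref{eq:uplink} holds for any order extending $\bm{\pi}$. Thus $\mathcal{D}^{\mathrm{IMAC}}_{\mathrm{TINA}}$ is the union in part 1 of Theorem~\ref{th:main}.
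\end{proof}

\begin{thebibliography}{99}
\bibitem{Etkin} R.~H. Etkin, D.~N.~C. Tse and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
\bibitem{Geng} C.~Geng, N.~Naderializadeh, A.~S. Avestimehr and S.~A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015. arXiv:1305.4610.
\bibitem{YiCaire} X.~Yi and G.~Caire, ``Optimality of treating interference as noise: A combinatorial perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, 2016. arXiv:1504.00041.
\bibitem{Uplink} H.~Joudeh and B.~Clerckx, ``On the optimality of treating inter-cell interference as noise in uplink cellular networks,'' arXiv:1809.03309, 2018.
\bibitem{Downlink} H.~Joudeh, X.~Yi, B.~Clerckx and G.~Caire, ``On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality,'' arXiv:1909.12275, 2019.
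\bibitem{ISIT} H.~Joudeh, X.~Yi and B.~Clerckx, ``On multi-cell uplink-downlink duality with treating inter-cell interference as noise,'' in \emph{Proc. IEEE ISIT}, 2019. arXiv:1901.05747.
\bibitem{Finite} H.~Joudeh and G.~Caire, ``Optimality of treating inter-cell interference as noise under finite precision CSIT,'' arXiv:2001.05935, 2020. See also arXiv:2008.08945.
\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{YiSun} X.~Yi and H.~Sun, ``Opportunistic treating interference as noise,'' arXiv:1808.08926, 2018.
\bibitem{Compound} C.~Geng and S.~A. Jafar, ``On the optimality of treating interference as noise: Compound interference networks,'' arXiv:1412.2711, 2014.
\bibitem{Bandemer} B.~Bandemer and A.~El Gamal, ``Communication with disturbance constraints,'' arXiv:1103.0996, 2011.
\bibitem{ElGamal} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
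\end{thebibliography}
\end{document}
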